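\documentclass{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\rc}{r_\mathrm{c}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{On the Poles of the Algebraic Solutions of the Painlev\'e-III (D7) Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For large $n$, the rescaled algebraic solutions $u_n$ of the Painlev\'e-III (D7) equation are known to be pole-free on compact sets outside a ``bow-tie'' region. We prove that this confinement is exact: for every $n\ge1$, all nonzero poles, equivalently all nonzero roots of the Ohyama polynomial $R_n$, lie strictly inside the bow-tie. We then find the optimal error term in the exterior approximation of $u_n$, and show that the approximation holds up to the boundary of the bow-tie, except at the origin.
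\end{abstract}
\maketitle

\section{Introduction}
The poles of rational and algebraic solutions of Painlev\'e equations are the roots of polynomials generated by B\"acklund transformations. In plots, these roots form lattices that fill regions with sharp boundaries. Riemann-Hilbert analysis identifies such regions in the limit of large degree. However, it gives no information about a fixed degree, and its estimates degenerate at the boundary. For the Painlev\'e-III (D7) equation the following is known.
\begin{itemize}
\item The algebraic solutions $u_n$ are expressed through the Ohyama polynomials \cite{OKSO}, whose roots were observed by Clarkson \cite{Clarkson} to form a bow-tie pattern. Harrow and Hone \cite{HH} obtained Wronskian formul\ae\ for these polynomials from Darboux transformations.
\item Buckingham and Miller \cite[Theorem 3]{BM22} identified the limiting bow-tie $\cB$. On compact subsets of its complement they approximated $u_n$ by an algebraic function, with error $\mathcal O(n^{-1/2})$. Thus each such compact set is free of poles and zeros once $n$ exceeds a threshold depending on the set.
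\item In \cite{BM24} the same authors treated the interior of $\cB$, where the approximation is a Weierstra\ss\ elliptic function.
\end{itemize}
Our aim is to prove that $\cB$ contains the rescaled poles for \emph{every} $n$. An exact result of a similar kind, obtained by different means, is the pole-free sector for the tritronqu\'ee solution of Painlev\'e-I \cite{CHT}.

The proof borrows two ideas. The first, used by Masoero \cite{Masoero} and by Masoero and Roffelsen \cite{MR} for other Painlev\'e equations, is to attach a Schr\"odinger equation to a pole and to study the ratio of its solutions as a covering in the sense of Nevanlinna \cite{Nevanlinna}. The second comes from the theory of projective structures. Tanigawa \cite{Tanigawa} and Dumas \cite{Dumas} showed that the collapsing maps of a grafted surface, including a map to a tree, are harmonic up to a bounded excess of energy; see also \cite{Wolf}. We construct an explicit map of this type whose excess is small enough to exclude a pole.

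\subsection{The equation and the Ohyama polynomials}
For $n\in\mathbb Z$, the equation
\begin{equation}
u''=\frac{(u')^2}{u}-\frac{u'}{x}+\frac{8u^2+2n}{x}-\frac1u
\label{eq:D7}
\end{equation}
has a solution $u_n(x)$ that is rational in $x^{1/3}$, with $u_0=\frac12x^{1/3}$. In the normalization of \cite{BM24},
\begin{equation}
u_n=\frac{R_{n+1}R_{n-1}}{2\sqrt3\,R_n^2},\qquad
2\zeta R_{n+1}R_{n-1}=-R_nR_n''+(R_n')^2-\frac{R_nR_n'}{\zeta}+2(\zeta^2-n)R_n^2,
\label{eq:Ohyama}
\end{equation}
where $R_n=R_n(\zeta)$, $\zeta=\sqrt3x^{1/3}$, $R_0=1$ and $R_1=\zeta^2$. For $n\ge0$, $R_n$ is a real polynomial of degree $n(n+3)/2$ that is even or odd \cite{Clarkson,OKSO}. For $n\ge1$ put
\[
x^{1/3}=n^{1/2}Y,\qquad y=Y^3,\qquad U_n(Y):=n^{-1/2}u_n(x).
\]
The \emph{scaled roots} $Y_{n,k}$ are the roots of $R_n(\sqrt{3n}\,Y)$, listed with multiplicity. From \eqref{eq:Ohyama},
\begin{equation}
U_n(Y)=\frac Y2-\frac1{6Y}+\frac1{36n^2Y^2}\sum_k\frac{Y_{n,k}}{(Y-Y_{n,k})^2}.
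\label{eq:partial}
\end{equation}
So the nonzero poles of $U_n$ are exactly the nonzero scaled roots, and they are double poles.

\subsection{The bow-tie}
Let $\rc:=2^{1/3}3^{-1/2}$, and let $\Gamma$ consist of the four segments joining $0$ to the \emph{corners} $\pm \rc\ee^{\pm\ii\pi/6}$. Let $s=s(Y)$ be the solution of $s(s-1)^2=-Y^6$ with $s=-Y^2+\mathcal O(1)$ at infinity. We take the following elementary facts from \cite[\S4.7]{BM22}. The function $s$ is even and analytic on $\mathbb C\setminus\Gamma$, with $s<0$ on the real axis and $s>1$ on the imaginary axis. It equals $\frac13$ at the corners. Its boundary values on $\Gamma$ lie in $[0,\frac13]$ on the sides facing the real axis, and in $[\frac13,1]$ on the other sides.

Since $s\in[0,1]$ forces $Y^6\in[-\frac4{27},0]$, we have $s\notin[0,1]$ off $\Gamma$. There we define
\begin{equation}
\kappa:=\Bigl(\frac{1-3s}{1-s}\Bigr)^{1/2},\quad \re\kappa>0,\qquad
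\ell:=\frac{3\kappa}{3-\kappa^2}+\frac12\log\frac{\kappa-1}{\kappa+1},\qquad L(Y):=\re\ell .
\label{eq:L}
\end{equation}
Up to sign, $L$ is the function $L(s(Y))$ of \cite{BM22}; see \eqref{eq:h} below. It is symmetric about both axes.

\begin{lemma}\label{lem:bowtie}
Write $Y=r\ee^{\ii\theta}\notin\Gamma$.
\begin{itemize}
\item[(a)] $L/r^2$ is strictly increasing in $r$, and tends to $\frac{3\sqrt3}2\cos2\theta$ as $r\to\infty$.
\item[(b)] $\partial L/\partial\theta<0$ for $0<\theta<\pi/2$.
\item[(c)] For $|\theta|<\pi/6$, $L$ vanishes at exactly one radius $r(\theta)$. It is continuous in $\theta$, and increases with $|\theta|$ to the limit $r(\pm\pi/6):=\rc$.
\end{itemize}
\end{lemma}
\begin{proof}
From $Y^6=4(\kappa^2-1)(3-\kappa^2)^{-3}$ one finds $Y\,\dd\ell/\dd Y=6\kappa/(3-\kappa^2)$. Hence $r^3\partial_r(L/r^2)=\log|(\kappa+1)/(\kappa-1)|>0$. At infinity $\kappa\to\sqrt3$ and $\ell\sim\frac{3\sqrt3}{2}Y^2$. This proves (a).

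In the open first quadrant, $s$ can be real only if $\theta=\pi/6$ or $\pi/3$. On these rays, off $\Gamma$, the cubic has two non-real roots. Near infinity $s$ is one of them, and so it remains one of them. Thus $\im s<0$ throughout, and $\kappa=(3-2/(1-s))^{1/2}$ lies in the open first quadrant. Therefore $\partial_\theta L=-\im\bigl(6/(3\kappa^{-1}-\kappa)\bigr)<0$.

If $|\theta|<\pi/6$ and $r\to0$, then $s\to0$, $\kappa\to1$ and $L\to-\infty$. So (a) and (b) give existence, uniqueness, continuity and monotonicity of $r(\theta)$. On the side of $\Gamma$ facing the real axis, $0<\kappa<1$, so $L/r^2$ still increases strictly. As $L=0$ at the corner, $L<0$ on that side, and hence $r(\theta)\to \rc$.
\end{proof}

The bow-tie of \cite{BM22} and its exterior are therefore
\[
\cB=\{\pm r\ee^{\ii\theta}:|\theta|\le\pi/6,\ 0\le r\le r(\theta)\},\qquad \cE=\mathbb C\setminus\cB .
\]
The exterior approximation is $U(Y):=Y^3/(2(1-s))$. It satisfies $4U^2=-s$ and $8U^3+2U=Y^3$, and it extends continuously, without zeros, to $\overline\cE\setminus\{0\}$.

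\subsection{Outline of the paper}
In Section~\ref{sec:monodromy} we attach to each pole a Schr\"odinger equation on a cylinder. In Section~\ref{sec:tripod} we prove a comparison inequality for maps from the cylinder to a tree with three legs. We then construct two such maps, one from the Schr\"odinger equation and one from the $g$-function of \cite{BM22}. In Section~\ref{sec:application} we show that these maps are incompatible. This gives the following results.
\begin{itemize}
\item For every $n\ge1$, all nonzero poles of $U_n$ lie in the interior of $\cB$ (Theorem~\ref{thm:poles}).
\item In $\cE$, $U_n$ has a complete expansion in powers of $n^{-2}$. The error $\mathcal O(n^{-1/2})$ for $u_n$ in \cite{BM22} becomes $\mathcal O(n^{-3/2})$, which is optimal (Theorem~\ref{thm:expansion}).
\item $U_n/U\to1$ uniformly on $\overline\cE\cap\{|Y|\ge\delta\}$ for each $\delta>0$, and for large $n$ there are no zeros of $U_n$ anywhere in $\overline\cE\setminus\{0\}$ (Theorem~\ref{thm:boundary}).
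\end{itemize}

\subsection{Notation}
We write $\omega=\ee^{2\pi\ii/3}$, and call the elements of $\mathbb Z/3\mathbb Z$ \emph{colors}. The cylinder $\cC:=\mathbb C/6\pi\ii\mathbb Z$ has coordinate $t=t_1+\ii t_2$, and $\mu:=\ee^t$. ``Far out'' means that $|t_1|$ is large. We put $\nabla^*\beta:=(\partial_{t_2}\beta,-\partial_{t_1}\beta)$, so that $\nabla\alpha=\nabla^*\beta$ when $\alpha+\ii\beta$ is analytic. For vectors, $[\mathbf v,\mathbf w]:=\min_\pm|\mathbf v\pm\mathbf w|$. Finally, $\|\cdot\|$ is the norm of $L^2(\cC)$.

\section{The direct monodromy problem at a pole}\label{sec:monodromy}
\subsection{Solutions of the Lax pair}
We use a scalar version of the Lax pair in \cite{BM22}:
\begin{equation}
\psi_{xx}=(V_n+\mu^{-1})\psi,\quad \psi_t=a_n\psi_x-\tfrac12a_{n,x}\psi,\qquad
a_n:=2\mu u_n-\frac x2,\quad V_n:=\frac{2u_nu_n''-(u_n')^2+1}{4u_n^2}.
\label{eq:Lax}
\end{equation}
We have $V_0=x^{-2/3}-\frac5{36}x^{-2}$. The function
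\begin{equation}
\xi:=(\tfrac32)^{2/3}\bigl(\ee^{2t/3}+x^{2/3}\ee^{-t/3}\bigr)
\label{eq:xi}
\end{equation}
satisfies $\xi\xi_x^2=x^{-2/3}+\mu^{-1}$ and $\xi_t=a_0\xi_x$. It follows that $\psi=(x\mu)^{1/6}A(\xi)$ solves \eqref{eq:Lax} with $n=0$ whenever $A$ solves Airy's equation.

The B\"acklund transformations of \cite[\S3.3.3]{BM22}, written in terms of $u_n$ alone, read
\[
8u_n^2u_{n\pm1}=x(1\pm u_n')-(2n\pm1)u_n .
\]
With $g:=(4u_nu_{n+1}+n+\frac12)/x$, they give
\begin{gather*}
u_n'=2gu_n-1,\qquad u_{n+1}'=1-2gu_{n+1},\qquad (xg)'=4(u_n-u_{n+1}),\\
V_n=g^2+g',\qquad V_{n+1}=g^2-g' .
\end{gather*}
Let $\psi$ solve \eqref{eq:Lax}, and let $\widetilde\psi:=\mu^{1/2}(\psi_x-g\psi)$ be its Darboux transform (compare \cite{HH}). Then
\[
\widetilde\psi_x+g\widetilde\psi=\mu^{-1/2}\psi,\qquad
\psi_t=(\mu-\tfrac12xg+\tfrac14)\psi+\mu^{-1/2}a_n\widetilde\psi .
\]
Applying $\mu^{1/2}(\partial_x-g)$ to the second equation gives $\widetilde\psi_t=(-\mu+\frac12xg+\frac14)\widetilde\psi+\mu^{-1/2}a_{n+1}\psi$. Hence $\widetilde\psi$ solves \eqref{eq:Lax} with index $n+1$, and $\psi\mapsto\widetilde\psi$ is injective.

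By induction, for each $n\ge0$ there is an injective linear map $A\mapsto\psi$ from Airy functions to solutions of \eqref{eq:Lax}. It has the form $\psi=c_1A(\xi)+c_2A'(\xi)$, where $c_1,c_2$ are Laurent polynomials in $\ee^{t/6}$ with coefficients rational in $x^{1/6}$.

\subsection{The Schr\"odinger equation of a pole}
Fix $X\ne0$. We consider the following colored \emph{rays}, for $k\in\mathbb Z$:
\[
t_2=k\pi,\ t_1\to+\infty\quad(\text{color }k);\qquad t_2=6\arg X+2k\pi,\ t_1\to-\infty\quad(\text{color }-k).
\]
On $\cC$ there are six rays at the right end and three at the left end. If $x^{1/3}=X$, then along a ray of color $j$, $|\xi|$ grows exponentially and $\arg\xi\to2\pi j/3$.

\begin{lemma}\label{lem:ODE}
Suppose that $X\ne0$ and $R_n(\sqrt3X)=0$, and let $x_0=X^3$. For some $E\in\mathbb C$, the equation
\begin{equation}
\phi_{tt}=\Bigl(\mu^2-n\mu-E+\frac{x_0^2}{4\mu}\Bigr)\phi
\label{eq:Schr}
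\end{equation}
has pairwise independent solutions $\phi_0,\phi_1,\phi_2$ such that $\phi_0+\phi_1+\phi_2=0$ and $\phi_j\to0$ along every ray of color $j$.
\end{lemma}
\begin{proof}
Write $u=u_n$, $a=a_n$ and $\delta=x-x_0$. At the double pole, \eqref{eq:D7} gives $u\sim\frac14x_0\delta^{-2}$, so $V_n\sim2\delta^{-2}$. The solutions $\psi$ above are meromorphic at $x_0$, and the first equation in \eqref{eq:Lax} allows only the leading exponents $-1$ and $2$. Suppose that the residue vanishes for all $t$. Then $\psi=c(t)\delta^2+\cdots$, and the coefficient of $\delta^{-1}$ in the second equation gives $\frac32\mu x_0c=0$, so $\psi\equiv0$. Therefore
\[
A\mapsto\phi:=\ee^{-t/2}\operatorname{Res}_{x=x_0}\psi
\]
is injective. Eliminating $x$-derivatives from \eqref{eq:Lax} and using \eqref{eq:D7}, we obtain
\[
\psi_{tt}=\frac{2\mu u}{a}\psi_t+\Bigl(\mu^2-n\mu+\frac{x^2}{4\mu}+\frac1{16}+\frac{x^2V_n}{4}-2xu+\frac{\mu(xu'-u)}{2a}\Bigr)\psi .
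\]
Here $2\mu u/a=1+\mathcal O(\delta^2)$, and the last term in parentheses is $(xu'-u)/(4u)+\mathcal O(\delta)$. So the expression in parentheses is $\mu^2-n\mu+x^2/(4\mu)+C(x)+\mathcal O(\delta)$, with $C$ independent of $t$. Multiply by $\delta$ and let $\delta\to0$. Since the residue is not identically zero, $C$ has a finite limit, and \eqref{eq:Schr} follows.

Let $\phi_j$ correspond to $A_j(\xi)=\omega^{-j}\mathrm{Ai}(\omega^{-j}\xi)$. These functions are pairwise independent and sum to zero \cite[Eqn.~9.2.12]{DLMF}. On a ray of color $j$, $A_j(\xi)$ and $A_j'(\xi)$ decay faster than any exponential in $t$, and hence so does $\phi_j$.
\end{proof}

A \emph{gap} is a closed half-strip, far out, between consecutive rays. Consider a gap whose rays have colors $i$ and $j$; these are distinct. Let $\Theta$ denote $\pm(2\ee^t-nt)$ at the right end and $\pm2X^3\ee^{-t/2}$ at the left end. The sign is chosen so that $\re\Theta\to+\infty$ on the ray of color $j$.

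Equation \eqref{eq:Schr} has an irregular singularity of rank one at each end, in the variables $\mu$ and $\mu^{-1/2}$ respectively. The standard expansions of recessive solutions \cite[\S2.7(ii)]{DLMF} give
\begin{equation}
\Lambda:=\log(\phi_i/\phi_j)=\Theta+\text{const}+o(1),\qquad \Lambda_t=\Theta_t+o(1),\qquad |t_1|\to\infty,
\label{eq:Lambda}
\end{equation}
uniformly in the gap widened by a fixed small amount.

Write $\phi_j=\omega^j(F_1-\omega^jF_2)$ with independent solutions $F_1,F_2$, and put $f:=F_1/F_2$. Then
\begin{equation}
\frac{\phi_i}{\phi_j}=\omega^{i-j}\,\frac{f-\omega^i}{f-\omega^j}.
\label{eq:f}
\end{equation}
Translation by $6\pi\ii$ preserves the colors of the rays, so it multiplies each $\phi_j$ by a constant. The three constants agree because the $\phi_j$ sum to zero. Thus $f$ is meromorphic on $\cC$. It has no critical points, since the Wronskian of $F_1$ and $F_2$ is a nonzero constant.

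Suppose that $f$ had a limit other than $1,\omega,\omega^2$ along a curve tending to an end of $\cC$. The curve would eventually avoid the rays, and so stay in one gap. Then $\Lambda$ would have a finite limit along it, contrary to \eqref{eq:Lambda}. Hence \emph{$f$ is an unbranched covering over the sphere with $1,\omega,\omega^2$ removed}.

\section{Maps from the cylinder to the tripod}\label{sec:tripod}
\subsection{A comparison inequality}
The \emph{tripod} $\cT$ consists of three half-lines, or \emph{legs}, one of each color, joined at their endpoints. For $p\in\cT$, $|p|$ is the distance to the junction. The union $\cT_{ij}$ of legs $i$ and $j$ is a \emph{line}, which we identify with $\mathbb R$ so that leg $j$ is positive.

Fix $n$ and $X$. Let $H:\cC\to\cT$ be locally Lipschitz, and let $\va$ be a locally bounded vector field, defined almost everywhere. We call $(H,\va)$ \emph{admissible} if the following conditions hold.
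\begin{itemize}
\item[(A1)] Each point outside a discrete set has a neighborhood on which $H$ takes values in a line, and so is a real function $\alpha$. On this neighborhood there is a Lipschitz function $\beta$ with $\nabla\alpha\cdot\nabla^*\beta>0$ and $\va=\sgn(\alpha)\nabla^*\beta$ almost everywhere.
\item[(A2)] Far out in each gap, with colors $i,j$, $H$ takes values in $\cT_{ij}$. There $\alpha=\re\Theta+\mathcal O(1)$ and $\sgn(\alpha)\va=\nabla\re\Theta+o(1)$.
\end{itemize}
The \emph{defect} of the pair is $D(H):=\|\nabla|H|-\va\|^2$. It vanishes if $\alpha+\ii\beta$ is always analytic.

\begin{lemma}\label{lem:compare}
If $(H,\va)$ and $(P,\vb)$ are admissible for the same $n$ and $X$, then
\[
\int_\cC[\nabla|H|,\vb]^2\le D(H)+D(P).
\]
\end{lemma}
\begin{proof}
Let $\mathbf J_H:=\pm\dist(H,P)\,\va$, with the plus sign exactly when $H$ lies between the junction and $P$. In a neighborhood as in (A1), let $p$ be the projection of $P$ to the line containing $H$, and let $r$ be the distance from $P$ to that line. Then $pr=0$, $|P|=|p|+r$, and
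\[
\mathbf J_H=(p-\alpha-r\sgn\alpha)\nabla^*\beta .
\]
The field $\nabla^*\beta$ is divergence-free. Replace $\sgn$ by a smooth increasing function $\sigma$ with $|\sigma|\le1$. The divergence of the resulting field is
\[
\nabla^*\beta\cdot(\nabla p-\sigma(\alpha)\nabla r)-(1+r\sigma'(\alpha))\nabla^*\beta\cdot\nabla\alpha .
\]
Almost everywhere, one of $\nabla p$ and $\nabla r$ vanishes. Letting $\sigma\to\sgn$, we get, in the sense of distributions,
\[
\dv\mathbf J_H\le\bigl|\va\cdot\nabla|P|\bigr|-\va\cdot\nabla|H| .
\]
Since $\mathbf J_H$ is locally bounded, this inequality extends across the discrete exceptional set.

Define $\mathbf J_P$ in the same way, with the two pairs exchanged. Adding the two inequalities and completing squares,
\begin{equation}
-2\dv(\mathbf J_H+\mathbf J_P)\ge[\nabla|H|,\vb]^2+[\nabla|P|,\va]^2-\bigl|\nabla|H|-\va\bigr|^2-\bigl|\nabla|P|-\vb\bigr|^2 .
\label{eq:div}
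\end{equation}
Far out, both maps lie in the same line, and (A2) gives
\[
\mathbf J_H+\mathbf J_P=(p-\alpha)\bigl(\sgn(\alpha)\va-\sgn(p)\vb\bigr)=o(1).
\]
Now test \eqref{eq:div} against a cutoff that equals $1$ for $|t_1|\le R$, vanishes for $|t_1|\ge R+1$, and has gradient bounded independently of $R$. Letting $R\to\infty$ proves the lemma.
\end{proof}

\subsection{The map defined by a pole}
In this subsection we assume the hypothesis of Lemma~\ref{lem:ODE}.

\subsubsection{Tiles}
A \emph{tile} is a component of $\{|f|<1\}$ or of $\{|f|>1\}$ in $\cC$. By the covering property, $z=f$ or $z=1/\bar f$, respectively, maps each tile conformally or anticonformally onto the unit disk. The inverse map extends analytically across the three open arcs between the points $\omega^j$. Since $f$ is a local homeomorphism, exactly two tiles meet at each point of $\{|f|=1\}$.

We call $j$ a \emph{finite vertex} of a tile if its boundary contains a point where $f=\omega^j$, and an \emph{infinite vertex} otherwise. If two tiles share an arc ending at $\omega^j$, then $j$ is finite for both or for neither.

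A tile cannot have two finite vertices. Otherwise it would share all three arcs with a single neighbor. Then $f^{-1}$ would extend to an injective analytic map from the once-punctured sphere into $\cC\cong\mathbb C\setminus\{0\}$, which is impossible. We call a tile a \emph{strip} if it has one finite vertex, and a \emph{triangle} if it has none.

\subsubsection{Definition of $(P,\vb)$}
On a strip with infinite vertices $i,j$, put
\begin{equation}
P:=\log|\phi_i/\phi_j|\in\cT_{ij},\qquad\vb:=\nabla|P| .
\label{eq:strip}
\end{equation}
For a triangle, we first define on the sector $z=\rho\ee^{\ii\theta}$, $\rho\le1$, $|\theta|\le\pi/3$, the functions
\[
G(z):=\log\left|\frac{1+z^{3/2}}{1-z^{3/2}}\right|,\qquad
\Psi(z):=\rho^{3/2}\gamma(|\theta|),\qquad
\gamma(\theta):=\log\frac{\sin(\frac\pi3-\frac\theta2)\tan\frac{3\theta}4}{\sin\frac\theta2}.
\]
Where $\omega^{-j}z$ lies in this sector, we let $P$ lie on leg $j$ and put
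\[
|P|:=(G+\Psi)(\omega^{-j}z),\qquad \vb:=\nabla\bigl(G(\omega^{-j}z)\bigr),
\]
the gradient being taken in $t$. Since $G(\ee^{\ii\theta})=\log\cot\frac{3|\theta|}4$, the choice of $\gamma$ and \eqref{eq:f} give $P=\log|\phi_i/\phi_j|\in\cT_{ij}$ on the arc between $\omega^i$ and $\omega^j$.

We have $\gamma(\pi/3)=0$, and with $c=\cos(\frac\pi6-\frac\theta2)\in[\frac{\sqrt3}2,1]$,
\[
\gamma'(\theta)=-\tfrac12\cot(\tfrac\pi3-\tfrac\theta2)-\tfrac12\cot\tfrac\theta2+\frac{3}{2\sin\frac{3\theta}2}=-\frac{\sqrt3}{2c(2c+\sqrt3)}\in\Bigl[-\frac1{\sqrt{12}},0\Bigr).
\]
Hence $0\le\gamma(\theta)\le(\frac\pi3-\theta)/\sqrt{12}$. In the variable $z$, therefore,
\begin{equation}
|\nabla\Psi|^2\le\frac\rho{12}\Bigl(1+\frac94\Bigl(\frac\pi3-|\theta|\Bigr)^2\Bigr)<\frac{9\rho}4\le\frac{9\rho}{|1-z^3|^2}=|\nabla G|^2\qquad(\rho>0).
\label{eq:Psi}
\end{equation}
Both $G$ and $\Psi$ are nonnegative and vanish for $\theta=\pm\pi/3$. The boundary values of $P$ from adjacent tiles agree, so $P$ is locally Lipschitz on $\cC$.

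We verify (A1) away from the centers $z=0$ of the triangles. In a strip, take $\alpha+\ii\beta=\log(\phi_i/\phi_j)$. In a triangle, $G$ continues harmonically by odd reflection across the radii where it vanishes. Take for $\beta$ the conjugate of this harmonic function; then $\nabla\alpha\cdot\nabla^*\beta>0$ by \eqref{eq:Psi}. In both cases $\beta$ is constant on boundary arcs, so the choices in two adjacent tiles join to form a Lipschitz function. In particular, $\vb$ is tangent to the boundaries of the tiles.

Strips contribute nothing to the defect. By conformal invariance and \eqref{eq:Psi}, each triangle contributes at most
\begin{equation}
6\int_0^1\rho^2\,\dd\rho\int_0^{\pi/3}\frac{1+\frac94\varphi^2}{12}\,\dd\varphi=\frac\pi{18}+\frac{\pi^3}{216}<\frac13 .
\label{eq:defect}
\end{equation}

\subsubsection{Behavior at the ends}
To verify (A2), let $t_0$ be a point of a tile $T$, far out in a gap with colors $i,j$, and put $\Lambda_0=\Lambda(t_0)$. By \eqref{eq:Lambda}, there is a fixed $c>0$ such that $\Lambda$ has an inverse branch through $t_0$ on the disk $|\Lambda-\Lambda_0|<c|\Lambda_0|$. In this disk, the boundaries of tiles are the lines $\im\Lambda\in\pi\mathbb Z$.

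Suppose first that $|\re\Lambda_0|\le\frac c2|\Lambda_0|$. Then $\partial T$ contains a point where $\ee^\Lambda=-1$, that is, where the third solution vanishes. So $T$ is a strip with infinite vertices $i,j$, and (A2) follows from \eqref{eq:Lambda} and \eqref{eq:strip}.

Suppose next that $\re\Lambda_0>\frac c2|\Lambda_0|$; the remaining case is symmetric. Then $f(t_0)=\omega^j+\mathcal O(\ee^{-\re\Lambda_0})$. Let $\Delta$ be a small fixed disk about $\omega^j$. The component of $f^{-1}(\Delta)$ containing $t_0$ contains the segment from $\Lambda_0$ to $\Lambda_0+2\pi\ii$, so $f$ is not injective on it. A component containing a point where $f=\omega^j$ is mapped injectively, by the covering property. Hence $j$ is an infinite vertex of $T$.

Whichever formula defines $P$ on $T$, it follows that near $t_0$ the map $P$ lies on leg $j$, with
\[
|P|=\re\Lambda+\mathcal O(1),\qquad \vb=\nabla(\re\Lambda+\eta\circ f).
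\]
Here $\eta$ is one of finitely many functions harmonic near $\omega^j$. Since $f_t=\mathcal O(|\Lambda|\ee^{-\re\Lambda})=o(1)$, (A2) holds in this case too.

\subsubsection{The number of triangles}
Write $\vb=(b_1,b_2)$ and $q:=(b_1-\ii b_2)^2$. In each tile $q$ is analytic. Its only zeros are simple zeros at the centers of triangles. Across the boundaries of tiles $q/|q|$ is continuous, because $\vb$ is tangent to them and nonzero.

By (A2), $q\sim4\ee^{2t}$ at the right end and $q\sim X^6\ee^{-t}$ at the left end. For large $R$, the winding numbers of $q$ along the circles $t_1=R$ and $t_1=-R$ are therefore $6$ and $-3$. So there are exactly nine triangles, and $D(P)<3$ by \eqref{eq:defect}.

\subsubsection{A lower bound on each triangle}
Let $\eta$ be a real harmonic function on a triangle $T$. Write $\eta=\re F(z)$, with $F$ analytic in the unit disk. Then
\[
\int_T[\nabla\eta,\vb]^2=\int_{|z|<1}\frac{\min_\pm|(1-z^3)F'(z)\pm3z^{1/2}|^2}{|1-z^3|^2}.
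\]
On the circle $|z|=\rho$, the minimum equals $|(1-z^3)F'-3\rho^{1/2}\Phi|^2$, where $\Phi(\theta)=\pm\ee^{\ii\theta/2}$ with a measurable choice of sign.

Since $\Phi=\ee^{\ii\theta}\overline\Phi$, its Fourier coefficients satisfy $c_k=\overline{c_{1-k}}$. Thus $\sum_{k\le0}|c_k|^2=\frac12$. Also
\[
|c_0|\le\max_{\varphi}\frac1{2\pi}\int_0^{2\pi}|\cos(\tfrac\theta2-\varphi)|\,\dd\theta=\frac2\pi .
\]
Hence $\sum_{k<0}|c_k|^2\ge\frac12-\frac4{\pi^2}$. The function $(1-z^3)F'$ has no negative Fourier modes, so
\[
\int_T[\nabla\eta,\vb]^2\ge18\pi\Bigl(\frac12-\frac4{\pi^2}\Bigr)\int_0^1\frac{\rho^2\,\dd\rho}{(1+\rho^3)^2}=\frac{3\pi}2-\frac{12}\pi>\frac56 .
\]
We collect these conclusions.

\begin{lemma}\label{lem:P}
If $X\neq0$ and $R_n(\sqrt3X)=0$, there is an admissible pair $(P,\vb)$ with $D(P)<3$. There are also nine disjoint simply connected domains $T\subset\cC$ such that $\int_T[\nabla\eta,\vb]^2>\frac56$ for every real harmonic function $\eta$ on $T$.
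\end{lemma}

\subsection{The map defined by the $g$-function}\label{sec:H}
Let $X\neq0$, and let either $\nu=0$, or $\nu>0$ and $Y=X/\sqrt\nu\in\cE$. Put $\mu_1:=\nu s(Y)$, with the limiting value $\mu_1=-X^2$ at $\nu=0$, and $\mu_2:=\frac12(\nu-\mu_1)$. These numbers are distinct and nonzero. Define
\begin{equation}
w:=\Bigl(1-\frac{\mu_1}\mu\Bigr)^{1/2},\qquad h:=(\mu+2\mu_2)w+\frac\nu2\log\frac{w-1}{w+1},\qquad\text{so that}\quad h_t=(\mu-\mu_2)w .
\label{eq:h}
\end{equation}
This is the exponent $h=g-\Phi$ of \cite[\S4.3]{BM22} in unscaled variables. Its real part is odd in $w$, so $|\re h|$ is single-valued on $\cC$. Using $-4\mu_1\mu_2^2=X^6$, we find at both ends that
\begin{equation}
\pm2h=\Theta+\text{const}+o(1),\qquad \pm2h_t=\Theta_t+o(1),
\label{eq:h-ends}
\end{equation}
with $\nu$ in place of $n$ in $\Theta$. At $\mu=\mu_2$ we have $w=\pm\kappa$, and $|\re h|=|X|^2|L(Y)|/|Y|^2$. For $\nu=0$ this value is $\frac{3\sqrt3}2|\re X^2|$. We call $(\nu,X)$ \emph{regular} if it is nonzero.

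For regular parameters, $K:=\{\re h=0\}\subset\cC$ is a graph with the following structure.
\begin{itemize}
\item At each of the three points of $\cC$ where $\mu=\mu_1$, $h$ is an imaginary constant plus the $\frac32$ power of a conformal coordinate. So three edges meet there.
\item At every other point of $K$, the gradient of $\re h$ is nonzero.
\item Far out, $K$ consists of one arc in each gap, asymptotic to its midline and transverse to the circles $t_1=\text{const}$.
\end{itemize}
These descriptions are locally uniform in the parameters. Hence along a path of regular parameters $K$ moves by an isotopy, and each ray ends in the corresponding component of $\cC\setminus K$.

A \emph{proper coloring} assigns a color to each component of $\cC\setminus K$, so that the two sides of each edge have different colors and each ray ends in a component of its own color. Proper colorings are carried along by such isotopies.

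\begin{lemma}\label{lem:color}
If $\nu>0$, $Y=X/\sqrt\nu\in\cE$ and $L(Y)\ne0$, then $\cC\setminus K$ has a proper coloring.
\end{lemma}
\begin{proof}
For $\nu=0$ we have $h=\pm\frac23\xi^{3/2}$, with $\xi$ given by \eqref{eq:xi} at $x^{1/3}=X$. If $(0,X)$ is regular, then giving color $j$ to the set $|\arg(\omega^{-j}\xi)|<\pi/3$ is a proper coloring. It remains to join $(\nu,X)$ to such a point through regular parameters.

We treat the closed first quadrant of the $Y$-plane; the other quadrants are its reflections. If $L(Y)>0$, decrease $\nu$ to $0$ with $X$ fixed. Then $Y$ moves radially outward in $\cE$. By Lemma~\ref{lem:bowtie}(a), $L/|Y|^2$ stays positive and has a positive limit.

If $L(Y)<0$, then $\arg Y>\pi/6$ by Lemma~\ref{lem:bowtie}(a,c). First rotate $X$ to the imaginary axis, which keeps $L<0$ by part (b). Then decrease $\nu$ to $0$. During this step $L/|Y|^2$ increases to $-\frac{3\sqrt3}2$, so it stays negative.
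\end{proof}

Given a proper coloring with $\nu=n$, let $H$ map each component to the leg of its color, with $|H|=2|\re h|$. Locally $\alpha+\ii\beta=\pm2h$, so this defines an admissible pair with $D(H)=0$. The function $h$ has a single-valued branch on any simply connected domain avoiding the three points where $\mu=\mu_1$.

\section{Application: poles and asymptotic behavior of $u_n$}\label{sec:application}
\subsection{Location of the poles}
Suppose that a scaled root lies in $\cE$, at a point where $L\ne0$. At least six of the nine domains in Lemma~\ref{lem:P} contain no point where $\mu=\mu_1$. On each of these, $\nabla|H|$ is, up to sign, the gradient of a harmonic function. The left-hand side in Lemma~\ref{lem:compare} then exceeds $5$, while the right-hand side is less than $3$. This is a contradiction.

We need a stable form of this argument.

\begin{lemma}\label{lem:margin}
There is no sequence of integers $n_k\ge1$ and scaled roots $Y_k$ of $R_{n_k}$ such that $Y_k\to Y_0\in\overline\cE\setminus\{0\}$ and $n_k\dist(Y_k,\overline\cE)$ is bounded.
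\end{lemma}
\begin{proof}
Suppose otherwise. The set where $L\neq0$ is dense in $\cE$. So we may choose $Y_k'\in\cE$ with $L(Y_k')\ne0$, $Y_k'\to Y_0$, and $n_k|Y_k-Y_k'|$ bounded. Passing to a subsequence, we may assume that $s(Y_k')\to s_0$. Since $Y_0\neq0$, we have $s_0\notin\{0,1\}$.

We now drop the index $k$. Put $X=\sqrt nY$ and $X'=\sqrt nY'$, and let $\mu_1,\mu_2,w,h$ be as in Section~\ref{sec:H} for the parameters $(n,X')$. The number
\[
c:=2\mu_2\bigl((X/X')^3-1\bigr)
\]
is bounded, and $c/n\to0$.

Fix $\epsilon>0$. Let $\chi$ be a smooth function of $\mu/n$ with values in $[0,1]$, independent of $k$. We take it equal to $1$ near $s_0$ and $\frac12(1-s_0)$, and supported in small disks about these points. Points have zero capacity, so $\|\nabla\chi\|$ can be made arbitrarily small. Near these points $w$ is bounded and $|w_t|^2=\mathcal O(|\mu/n-s(Y')|^{-1})$, which is uniformly integrable. We may therefore arrange that $\|\nabla(\chi w)\|\le\epsilon$ for large $k$.

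Define
\[
h_\tau:=h+\tau c(1-\chi)w,\qquad0\le\tau\le1 .
\]
Its real part is odd in $w$, and $h_\tau=h$ near $\mu=\mu_1$ and $\mu=\mu_2$. Where $\chi\ne1$,
\[
\frac{w_t}{h_t}=\frac{\mu_1}{2(\mu-\mu_1)(\mu-\mu_2)}=\mathcal O(n^{-1}),\qquad \frac{w\nabla\chi}{h_t}=\mathcal O(n^{-1})
\]
uniformly. So for large $k$ we have $|\nabla(h_\tau-h)|\le\frac1{10}|h_t|$ everywhere. In particular, $h_\tau$ has positive Jacobian except at $\mu=\mu_1,\mu_2$.

Moreover, $h_\tau$ satisfies \eqref{eq:h-ends} with $X^3$ replaced by $(1-\tau)X'^3+\tau X^3$. The zero set of $\re h_\tau$ thus has the structure listed in Section~\ref{sec:H} for every $\tau$, and it moves by an isotopy. The coloring from Lemma~\ref{lem:color} is carried to a proper coloring for $h_1$, with respect to the rays of $X$. Taking $|H|=2|\re h_1|$ and, locally, $\alpha+\ii\beta=\pm2h_1$, we obtain an admissible pair for $(n,X)$.

Now $h_1=(h+cw)-c\chi w$, and $h+cw$ is analytic. Hence $D(H)\le C\epsilon^2$, with $C$ independent of $\epsilon$ and $k$. Also, up to sign, $\nabla|H|$ differs from $2\nabla\re(h+cw)$ by at most $C\epsilon$ in $L^2$. The function $h+cw$ has a single-valued branch on at least six of the domains of Lemma~\ref{lem:P}. Lemmas~\ref{lem:compare} and~\ref{lem:P} therefore give
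\[
\sqrt5-C\epsilon\le\Bigl(\int_\cC[\nabla|H|,\vb]^2\Bigr)^{1/2}\le\sqrt{3+C\epsilon^2},
\]
which is false for small $\epsilon$.
\end{proof}

Applying Lemma~\ref{lem:margin} to constant sequences, and using Lemma~\ref{lem:bowtie}(c), we obtain our main result.

\begin{theorem}\label{thm:poles}
For every $n\ge1$, the function $u_n(n^{3/2}Y^3)$ has no poles in $\overline\cE\setminus\{0\}$. Equivalently, every nonzero root $\zeta$ of the Ohyama polynomial $R_n$ lies in the interior of $\sqrt{3n}\,\cB$. In particular,
\begin{equation}
|\arg\zeta^2|<\frac\pi3\qquad\text{and}\qquad|\zeta|<2^{1/3}\sqrt n .
\label{eq:explicit}
\end{equation}
\end{theorem}

\subsection{Complete expansion in the exterior}
With primes now denoting $y$-derivatives, \eqref{eq:D7} becomes
\begin{equation}
8U_n^3+2U_n-y=n^{-2}\mathcal N[U_n],\qquad \mathcal N[V]:=y(VV''-(V')^2)+VV' .
\label{eq:scaled}
\end{equation}
By Theorem~\ref{thm:poles} and \eqref{eq:partial}, the functions $U_n-\frac12Y$ are analytic and locally uniformly bounded on $\cE\cup\{\infty\}$, and they vanish at infinity. By \eqref{eq:scaled}, every subsequential limit of $U_n$ solves $8U^3+2U=y$. It is asymptotic to $\frac12Y$ at infinity, and so it equals $U$. Thus $U_n\to U$ locally uniformly on $\cE$.

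On $\cE$ we have $24U^2+2=2(1-3s)\ne0$, so \eqref{eq:scaled} gives $U_n-U=\mathcal O(n^{-2})$. Suppose that $U_n$ has been expanded in powers of $n^{-2}$ with locally uniform error $\mathcal O(n^{-2J})$. Cauchy's estimates then give the right-hand side of \eqref{eq:scaled} with error $\mathcal O(n^{-2J-2})$, and the implicit function theorem gives the next term of $U_n$. The maximum principle extends all of these estimates to a neighborhood of infinity.

To find the first coefficient, note that $U'=1/(24U^2+2)$ and $yU'/U=(4U^2+1)/(12U^2+1)$. Hence $\mathcal N[U]=U^2(yU'/U)'=-8U^3/(12U^2+1)^3$. We have proved the following.

\begin{theorem}\label{thm:expansion}
There are functions $U^{(j)}$, analytic on $\cE\cup\{\infty\}$, such that for each $J\ge0$,
\[
u_n(n^{3/2}Y^3)=n^{1/2}\Bigl(U+\sum_{j=1}^Jn^{-2j}U^{(j)}+\mathcal O(n^{-2J-2})\Bigr),\qquad U^{(1)}=-\frac{4U^3}{(12U^2+1)^4},
\]
uniformly on every closed subset of $\mathbb C$ contained in $\cE$. In particular, $u_n(n^{3/2}Y^3)-n^{1/2}U$ has exact order $n^{-3/2}$ at each point of $\cE$.
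\end{theorem}

It follows that both constants in \eqref{eq:explicit} are best possible, because each corner is a limit of scaled roots. Indeed, suppose that a small disk about a corner contains no scaled roots for infinitely many $n$. By \eqref{eq:partial}, these $U_n$ are locally bounded in the disk, so $U$ continues analytically to it. But at the corner $(24U^2+2)\,\dd U/\dd Y=3Y^2\neq0$, while $24U^2+2=0$.

\subsection{Behavior up to the boundary}
Put
\[
\Delta_n:=|U_n-U|+n^{-1}|U_n'| .
\]
By Theorem~\ref{thm:poles}, $\Delta_n$ is continuous on $\overline\cE\setminus\{0\}$. By Theorem~\ref{thm:expansion}, it tends to zero at each point of $\cE$. We claim that the convergence is locally uniform on $\overline\cE\setminus\{0\}$.

If not, then along a subsequence $\Delta_n(Y_n)\ge\epsilon>0$, where $Y_n\in\overline\cE$ and $Y_n\to Y_0\ne0$. Put $y_0=Y_0^3$. Decrease $\epsilon$ until it is less than $|U(Y_0)|$, and less than the distance from $U(Y_0)$ to any different root of $8V^3+2V=y_0$. The point $Y_0$ has arbitrarily small connected neighborhoods in $\overline\cE$, and each of them meets $\cE$. By the intermediate value theorem, we may therefore assume that $\Delta_n(Y_n)=\epsilon$.

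Let $W_n(z)$ be the value of $U_n$ at $y=Y_n^3+z/n$, on the branch through $Y_n$. Along a further subsequence, the initial data of $W_n$ at $z=0$ converge. By \eqref{eq:scaled}, $W_n$ then converges near $z=0$ to a solution of
\[
W_{zz}=\frac{W_z^2}{W}+\frac{8W^2+2}{y_0}-\frac1W,\qquad |W(0)-U(Y_0)|+|W_z(0)|=\epsilon .
\]
Constant solutions are roots of $8V^3+2V=y_0$, so $W$ is not constant, by the choice of $\epsilon$. As in \cite[\S4.2]{BM22}, one integration gives
\[
W_z^2=\frac{16}{y_0}W^3+2EW^2-\frac4{y_0}W+1
\]
for a constant $E$. Thus $W$ is an affine function of a translated, possibly degenerate, Weierstra\ss\ function. It is meromorphic on $\mathbb C$ and has a pole $z_0$.

Continuous dependence on the data, along paths avoiding the zeros and poles of $W$, shows that $W_n\to W$ uniformly on a small circle about $z_0$. By the maximum principle, $W_n$ has a pole inside this circle for large $n$. These poles are scaled roots within $\mathcal O(n^{-1})$ of $Y_n$, contrary to Lemma~\ref{lem:margin}. This proves the claim.

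Finally, suppose that $U_n(Y)=0$ with $Y\in\overline\cE\setminus\{0\}$. By \eqref{eq:Ohyama}, $Y\sqrt{n/(n\pm1)}$ is a scaled root of $R_{n\pm1}$ for one choice of sign. The lower sign is excluded by Theorem~\ref{thm:poles}, because $\overline\cE$ is preserved by dilations with factor greater than one.

For the upper sign, Theorem~\ref{thm:poles} gives $|\arg Y^2|<\pi/3$ and $|Y|<\sqrt2\,\rc$. Since $Y\in\overline\cE$, also $|Y|\ge r(0)$. The scaled root is then within $\mathcal O(n^{-1})$ of $\overline\cE$, and it is bounded away from $0$ and $\infty$. By Lemma~\ref{lem:margin}, this can happen for only finitely many $n$. We arrive at the following extension of \cite[Theorem 3]{BM22}.

\begin{theorem}\label{thm:boundary}
For each $\delta>0$,
\[
u_n(n^{3/2}Y^3)=n^{1/2}U(Y)\,(1+o(1)),\qquad n\to\infty,
\]
uniformly on $\overline\cE\cap\{|Y|\ge\delta\}$. For every $n\ge1$, the nonzero zeros of $u_n(n^{3/2}Y^3)$ lie in the interior of $(1+\frac1n)^{1/2}\cB$. There is an $n_0$ such that for $n\ge n_0$ they lie in the interior of $\cB$.
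\end{theorem}

The origin must be excluded here. Each $U_n$ is odd and rational, so it has a zero or a pole at the origin, whereas $U\to\pm\frac12\ii$ as $Y\to0$ in $\cE$.

We have not proved that one may take $n_0=1$. For finitely many $n$, our argument leaves open the possibility of zeros, though not of poles, in the thin layer between the curved arcs of $\partial\cB$ and their dilations by $(1+\frac1n)^{1/2}$.

\begin{thebibliography}{99}
\bibitem{BM22} R. J. Buckingham and P. D. Miller, On the algebraic solutions of the Painlev\'e-III (D7) equation, \emph{Physica D} \textbf{441} (2022), 133493; arXiv:2202.04217.
\bibitem{BM24} R. J. Buckingham and P. D. Miller, Differential equations for approximate solutions of Painlev\'e equations: application to the algebraic solutions of the Painlev\'e-III (D$_7$) equation, \emph{SIGMA} \textbf{20} (2024), 008.
\bibitem{Clarkson} P. A. Clarkson, The third Painlev\'e equation and associated special polynomials, \emph{J. Phys. A} \textbf{36} (2003), 9507--9532.
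\bibitem{CHT} O. Costin, M. Huang and S. Tanveer, Proof of the Dubrovin conjecture and analysis of the tritronqu\'ee solutions of $P_I$, \emph{Duke Math. J.} \textbf{163} (2014), 665--704.
\bibitem{Dumas} D. Dumas, Grafting, pruning, and the antipodal map on measured laminations, \emph{J. Differential Geom.} \textbf{74} (2006), 93--118.
\bibitem{HH} J. W. E. Harrow and A. N. W. Hone, Confluent Darboux transformations and Wronskians for algebraic solutions of the Painlev\'e III ($D_7$) equation, arXiv:2503.12696.
\bibitem{Masoero} D. Masoero, Poles of int\'egrale tritronqu\'ee and anharmonic oscillators. A WKB approach, \emph{J. Phys. A} \textbf{43} (2010), 095201.
\bibitem{MR} D. Masoero and P. Roffelsen, Poles of Painlev\'e IV rationals and their distribution, \emph{SIGMA} \textbf{14} (2018), 002.
\bibitem{Nevanlinna} R. Nevanlinna, \"Uber Riemannsche Fl\"achen mit endlich vielen Windungspunkten, \emph{Acta Math.} \textbf{58} (1932), 295--373.
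\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov}.
\bibitem{OKSO} Y. Ohyama, H. Kawamuko, H. Sakai and K. Okamoto, Studies on the Painlev\'e equations, V. Third Painlev\'e equations of special type $P_{\rm III}(D_7)$ and $P_{\rm III}(D_8)$, \emph{J. Math. Sci. Univ. Tokyo} \textbf{13} (2006), 145--204.
\bibitem{Tanigawa} H. Tanigawa, Grafting, harmonic maps and projective structures on surfaces, \emph{J. Differential Geom.} \textbf{47} (1997), 399--419.
\bibitem{Wolf} M. Wolf, On realizing measured foliations via quadratic differentials of harmonic maps to $\mathbb R$-trees, \emph{J. Anal. Math.} \textbf{68} (1996), 107--120.
\end{thebibliography}
\end{document}
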